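\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}

\newcommand\supp{\operatorname{sp}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\col}{\searrow}

\begin{document}

\title[Strong maps are unknotted]
{Strong maps of oriented matroids are unknotted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong map of oriented matroids embeds one covector sphere in
another. We prove that this embedding is always $PL$ unknotted,
compatibly with the antipodal map. This gives a topological
representation theorem for chains of strong maps, and it extends
Zaslavsky's ball conjecture to every codimension.
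\end{abstract}

\maketitle

\section{Introduction}

An essential arrangement of linear hyperplanes cuts the unit sphere
into cells. By the Topological Representation Theorem of Folkman and
Lawrence~\cite{FL}, whose piecewise-linear ($PL$) form is due to
Edmonds and Mandel~\cite{Man}, every oriented matroid arises in the
same way from an arrangement of pseudospheres. A real arrangement can
also be restricted to a linear subspace. The combinatorial form of this
operation is a {\em strong map}: a pair of oriented matroids on one
ground set whose covector sets satisfy $\L\supseteq\L'$. Can $\L$ always
be drawn so that $\L'$ is its restriction to a great subsphere?

Las Vergnas conjectured that every strong map factors as an extension
followed by a contraction. The subsphere would then be an intersection
of pseudospheres, and the answer would follow from~\cite{FL}. The
conjecture holds when the ranks differ by one. Richter-Gebert~\cite{RG}
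showed that it fails when they differ by two, and Wu~\cite{W} showed
that it fails even for realizable oriented matroids. We prove that its
topological consequence is true nevertheless. Write $\Sigma(\L)$ for the
order complex of $\L\setminus\{0\}$, and $O_r$ for the boundary of the
standard cross polytope in $\mathbb R^r$. Thus
$\emptyset=O_0\subset O_1\subset O_2\subset\cdots$.

\begin{theorem}\label{main}
Let $\L_0\supseteq\L_1\supseteq\cdots\supseteq\L_t$ be oriented matroids
of ranks $r_0,\ldots,r_t$. There is a $PL$ homeomorphism
$\Sigma(\L_0)\to O_{r_0}$ which commutes with the antipodal maps and
carries $\Sigma(\L_i)$ onto $O_{r_i}$ for every $i$. Consequently $\L_0$
is represented by a centrally symmetric arrangement of pseudospheres
whose restrictions to a flag of great subspheres represent
$\L_1,\ldots,\L_t$.
\end{theorem}

The sphere $\Sigma(\L')$ can play the part of a subspace at infinity.
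We define the {\em bounded complex} of a strong map to consist of the
cells whose closures miss it:
$$
\B(\L,\L')=\{X\in\L\setminus\{0\}\ :\ \hbox{no nonzero $Y\in\L'$
satisfies $Y\leq X$}\}.
$$
Call the strong map {\em generic} if $0<Y\leq X$, $Y\in\L'$ and
$X\in\L$ together imply $X\in\L'$. This holds whenever $\L'$ is uniform.
It also holds for the restriction of any real arrangement to a subspace
in general position.

\begin{theorem}\label{bounded}
Let $\L\supseteq\L'$ have ranks $r>s$. A regular neighborhood of
$\B(\L,\L')$ in $\Sigma(\L)$ is $PL$ homeomorphic to
$S^{r-s-1}\times B^s$, where $B^s$ is the $s$-ball. If the strong map is
generic, then so is $\B(\L,\L')$ itself.
\end{theorem}

For $r-s=1$ the complex $\B(\L,\L')$ consists of two opposite copies of
the bounded complex of an affine oriented matroid.
Zaslavsky~\cite{Za} conjectured that the latter is a ball for a simple
hyperplane arrangement. Dong proved that it is always
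collapsible~\cite{D1}, and that it is a ball for uniform affine oriented
matroids~\cite{D2}. Another instance of $\B(\L,\L')$ is the complex of
sign vectors with at most $k-1$ sign changes. There $\L$ contains all
sign vectors and $\L'$ is dual to the alternating oriented matroid of
rank $k$. Klee and Novik~\cite{KN} and Machacek~\cite{Mac} showed that
this complex is a manifold and determined its homotopy type. Maps of
matroids have been represented by continuous maps by Anderson~\cite{A},
for weak maps, and by Stamps~\cite{St}, in the unoriented case.

By Zeeman's theorem~\cite{Ze}, every $PL$ sphere pair of codimension at
least three is unknotted if the antipodal map is ignored. So what is
new in Theorem~\ref{main}, as far as I know, is codimension two, where
spheres can knot and factorization first fails, together with the
antipodal symmetry in all codimensions above one. I should also say
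plainly where the paper falls short. The main open comparison between
oriented matroids and linear subspaces concerns families of them
(Question~\ref{macp}), and it is not settled here.

The proof follows the plan of~\cite{D2}, with pairs in place of single
complexes. A locally flat ball pair is unknotted if the large ball
collapses onto the small one. The work lies in finding such collapses
when there is no oriented matroid between $\L$ and $\L'$ to guide them.
We obtain them from a relative version of the recursion behind
Lawrence's shelling of $\Sigma(\L)$ (see~\cite[\S 4.3]{BLSWZ}), in which
all points of view are taken inside $\L'$.

Section 2 fixes notation. Section 3 reduces Theorem~\ref{main} to a
lemma, which is proved in Section 4. Theorem~\ref{bounded} is proved in
Section 5, and Section 6 states two questions.

\section{Oriented matroids and strong maps}

We follow Chapter 4 of~\cite{BLSWZ}. For a sign vector
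$X\in\{+,-,0\}^E$ on a finite set $E$, let $\supp(X)$ be its support and
$z(X)$ its zero set. The composition $X\circ Y$ agrees with $X$ on
$\supp(X)$ and with $Y$ elsewhere, and
$S(X,Y)=\{e:X_e=-Y_e\neq0\}$. We write $X\leq Y$ if $X_e\in\{0,Y_e\}$ for
all $e$. An {\em oriented matroid} is identified with its set
$\L\subseteq\{+,-,0\}^E$ of covectors, which satisfies:
\begin{enumerate}
\item[(L0)] $0\in\L$;
\item[(L1)] $\L=-\L$;
\item[(L2)] $\L$ is closed under composition;
\item[(L3)] given $X,Y\in\L$ and $e\in S(X,Y)$, some $Z\in\L$ vanishes
at $e$ and agrees with $X\circ Y$ outside $S(X,Y)$.
\end{enumerate}
An element is a {\em loop} if all covectors vanish on it. Loops are
allowed. Restriction to $A\subseteq E$ is written $X|A$ and $\L|A$, and
restriction to $E\setminus\{e\}$ is written $X\backslash e$ and
$\L\backslash e$.

The order complex of a poset $P$ is $\Delta(P)$. The link of a vertex
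$x$ in it is $\Delta(P_{<x})*\Delta(P_{>x})$. Intervals $(X,Y)$ and
$(X,Y]$ are always taken in $\L$. The empty complex counts as a sphere
of dimension $-1$. The following facts are standard
(see~\cite[\S\S 4.1--4.3 and 5.2]{BLSWZ}).

\begin{proposition}\label{facts}
Let $\L$ be an oriented matroid of rank $r$.
\begin{enumerate}
\item $\L\setminus\{0\}$ is the face poset of a regular cell
decomposition of a $PL$ $(r-1)$-sphere, whose closed cells are $PL$
balls. For $X<Y$ in $\L$, the complex $\Delta(X,Y)$ is a $PL$ sphere.
\item If $e$ is not a loop and
$H_e=\{X\in\L\setminus\{0\}:X_e\neq-\}$, then $\Delta(H_e)$ is a $PL$
$(r-1)$-ball. Its boundary is the sphere of the oriented matroid
$\{X\in\L:X_e=0\}$, which has rank $r-1$. These boundaries form an
arrangement of pseudospheres representing $\L$.
\item For $X\in\L$, restriction is a poset isomorphism
$\L_{\geq X}\to\L|z(X)$.
\end{enumerate}
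\end{proposition}

An order ideal of $\L\setminus\{0\}$ will be identified with the
corresponding subcomplex. From now on $\L\supseteq\L'$ is a strong map.
For a subset $J$ of $\L$ we put
$$
J'=J\cap\L'.
$$
If $X\in\L'$, the isomorphism in Proposition~\ref{facts}(3) carries
$\L'_{\geq X}$ onto $\L'|z(X)$. So the two upper intervals again form a
strong map.

\section{Outline of the proof}

We use the $PL$ topology of pairs as in Chapter 4 of~\cite{RS}. A pair
$(S,S')$ of $PL$ spheres is {\em unknotted} if it is $PL$ homeomorphic to
$(S'*S'',S')$ for some $PL$ sphere $S''$. In particular $(S,\emptyset)$
is unknotted. A {\em ball pair} is a pair $(B,B')$ of $PL$ balls with
$\partial B'=B'\cap\partial B$. It is {\em unknotted} if it is $PL$
homeomorphic to the cone on an unknotted sphere pair. In that case it is
homeomorphic to the cone on its own boundary by a map fixing the
boundary. The join of an unknotted sphere pair with an unknotted sphere
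pair or ball pair is unknotted.

A triangulated pair is {\em locally flat} if, at each vertex of the
smaller complex, the two links form an unknotted sphere pair or ball
pair. Unknotted pairs are locally flat. We need two results
from~\cite[Chapter 4]{RS}.

\begin{proposition}\label{PL}
\begin{enumerate}
\item Let $(S,S')$ be a triangulated unknotted sphere pair and $v$ a
vertex of $S'$. Removing the open star of $v$ from both spheres leaves
an unknotted ball pair.
\item A locally flat ball pair $(B,B')$ is unknotted if $B$ collapses
onto $B'$.
\end{enumerate}
\end{proposition}

Theorem~\ref{main} rests on the next lemma.

\begin{lemma}\label{key}
The pair $(\Delta(J),\Delta(J'))$ is unknotted in each of the following
cases:
\begin{enumerate}
\item[(a)] $J=(X,Y)$, where $X<Y$ both belong to $\L'$;
\item[(b)] $J=H_e$, where $e$ is not a loop of $\L'$;
\item[(c)] $J=\L\setminus\{0\}$.
\end{enumerate}
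\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Lemma~\ref{key}]
First take a single strong map $\L\supseteq\L'$, of ranks $r$ and $s$.
We use induction on $r$, the case $r=0$ being empty. Choose $e$ which is
not a loop of $\L'$ or, if $s=0$, not a loop of $\L$. The covectors
vanishing at $e$ form a strong map of ranks $r-1$ and $\max(s-1,0)$. Let
$h$ be the homeomorphism that the induction provides for it.

The pair $(\Delta(H_e),\Delta(H_e'))$ is a cone on its boundary by
Lemma~\ref{key}(b). If $s=0$ we use only that $\Delta(H_e)$ is a ball.
Extend $h$ conically over $\Delta(H_e)$, sending the apex to a new
coordinate vector, and then over the opposite ball by $h(-x)=-h(x)$.
After a permutation of coordinates this is the required homeomorphism.

For a longer chain, let $h$ be such a homeomorphism for
$\L_0\supseteq\L_1$. By induction on $t$ there is also one, say $g$, for
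$\L_1\supseteq\cdots\supseteq\L_t$. Compose $h$ with the homeomorphism
$(gh^{-1})*\mathrm{id}$ of $O_{r_0}=O_{r_1}*O_{r_0-r_1}$.

Finally, the pseudospheres of Proposition~\ref{facts}(2) for $\L_0$, and
their sides, meet $\Sigma(\L_i)$ in those for $\L_i$. (The pseudosphere
of a loop of $\L_i$ contains $\Sigma(\L_i)$.) Transporting them to
$O_{r_0}$ and projecting radially proves the last statement.
\end{proof}

\section{Visible faces and the links in $\Sigma(\L)$}

In this section $K\col K_0$ means that $K$ collapses simplicially onto
$K_0$. We use three elementary rules.
\begin{enumerate}
\item[(C1)] $v*K\col v*K_0$ for every subcomplex $K_0$ of $K$.
\item[(C2)] If $K\col K_0$, then $v*K\col K\cup(v*K_0)$. In particular
$v*K\col K$ if $K$ is collapsible.
\item[(C3)] If $K\col K_0$ and $K\cap M\subseteq K_0$, then
$K\cup M\col K_0\cup M$.
\end{enumerate}
It follows that deleting a vertex with a collapsible link is a collapse.

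Call an order ideal $J$ of $\L\setminus\{0\}$ {\em good} if
$\Delta(J)\col\Delta(J')$. By (C1), the ideal $(0,W]$ is good for every
nonzero $W\in\L'$. For $F,W\in\L$ with $\supp(W)\subseteq\supp(F)$ put
$$
V(F,W)=\{Z\in(0,F]\ :\ Z\circ W\neq F\}.
$$
This is the order ideal of those faces of $F$ which vanish at some $e$
with $W_e\neq F_e$. One may think of them as the faces visible from $W$.
Call the pair $(F,W)$ {\em tame} if $\Delta(V(F,W))$ is collapsible and,
in case $F$ and $W$ both belong to $\L'$, the ideal $V(F,W)$ is also
good.

\begin{lemma}\label{peel}
Let $W\in\L$, and let $J_0\subseteq J$ be order ideals of
$\L\setminus\{0\}$. Suppose that a nonzero covector $Z$ belongs to
$J\setminus J_0$ if and only if $Z\circ W$ does, and that
$(Z\circ W,W)$ is tame for all $Z\in J\setminus J_0$. Then
$\Delta(J)\col\Delta(J_0)$. If moreover $W\in\L'$ and $J_0$ is good, then
$J$ is good.
\end{lemma}

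\begin{proof}
Put $\delta(Z)=\{e\in\supp(Z):Z_e\neq W_e\}$. Then
$\delta(Z\circ W)=\delta(Z)$. If $Y\leq Z$ then
$\delta(Y)\subseteq\delta(Z)$, with equality exactly when
$Y\circ W=Z\circ W$. List the distinct covectors $Z\circ W$ with
$Z\in J\setminus J_0$ as $F_1,\ldots,F_m$, so that $|\delta(F_i)|$ is
nondecreasing. Put $J_i=J_{i-1}\cup(0,F_i]$, so that $J_m=J$. We claim
that
\begin{equation}\label{attach}
J_{i-1}\cap(0,F_i]=V(F_i,W).
\end{equation}
Let $0<Z\leq F_i$. If $Z\circ W\neq F_i$, then either $Z\in J_0$, or
$Z\circ W=F_j$ with $\delta(F_j)\subsetneq\delta(F_i)$ and hence $j<i$.
In both cases $Z\in J_{i-1}$. If $Z\circ W=F_i$, then $Z\notin J_0$.
Moreover $Z\leq F_j$ with $j<i$ would give
$\delta(F_i)=\delta(Z)\subseteq\delta(F_j)$, and so $F_i=F_j$. This
proves~\eqref{attach}.

Fix $i$, and write $F=F_i$ and $V=V(F,W)$. By (C1), (C2) and tameness,
\begin{equation}\label{cell}
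\Delta(0,F]=F*\Delta(0,F)\ \col\ F*\Delta(V)\ \col\ \Delta(V).
\end{equation}
So $\Delta(J_i)\col\Delta(J_{i-1})$ by~\eqref{attach} and (C3). This
proves the first assertion.

Now let $W\in\L'$, and put $K_i=\Delta(J_i)\cup\Delta(J')$. Then
$K_i=K_{i-1}\cup\Delta(0,F]$, and these two parts meet in
$$
D=\Delta(V)\cup\Delta\bigl((0,F]'\bigr).
$$
We show that $\Delta(0,F]\col D$.

{\em Case 1}: $F\notin\L'$. For $Z\in(0,F]'$ we have $Z\circ W\in\L'$, so
$Z\circ W\neq F$ and $Z\in V$. Thus $D=\Delta(V)$, and~\eqref{cell}
applies.

{\em Case 2}: $F\in\L'$. By (C1), $\Delta(0,F]$ collapses onto the union
of the cones $F*\Delta(V)$ and $F*\Delta((0,F)')$. These meet in
$F*\Delta(V')$. Since $V$ is good, (C2) collapses the first cone onto
$\Delta(V)\cup(F*\Delta(V'))$. By (C3) the union collapses onto $D$.

Hence $\Delta(J)=K_m\col K_0$. If $J_0$ is good, then
$K_0\col\Delta(J')$ by (C3).
\end{proof}

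The next lemma is the heart of the proof.

\begin{lemma}\label{visible}
Let $F,W\in\L$ be distinct, with $\supp(W)\subseteq\supp(F)$, and suppose
that $W_e=F_e\neq0$ for some $e$. Then $(F,W)$ is tame.
\end{lemma}

\begin{proof}
Let $G=\{e:W_e=F_e\neq0\}$ and $S=\supp(F)\setminus G$. Both sets are
nonempty, and $J=V(F,W)$ consists of the members of $(0,F]$ which vanish
somewhere on $S$. Let $\L^*$ denote $\L'$ if $F,W\in\L'$, and $\L$
otherwise. Replacing $W$ by $W\circ(-F)\in\L^*$ does not change $J$. So we
may assume that $W$ agrees with $-F$ on $S$. We use induction on
$|\supp(F)|$ and, for fixed $F$, on $|S|$.

Consider the covectors $U\in\L^*$ such that $U\neq W$,
$\supp(U)\subseteq\supp(F)$ and $U|G=F|G$. One of them is $F$. Choose
one with $S(U,W)$ minimal. If this set were nonempty, (L3) applied to
$U$ and $W$ would give another with a smaller separation set. Hence
$0<U<W$. Split $S$ into $S_1=S\cap\supp(U)$ and the nonempty set
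$A=S\cap z(U)$. Put
$$
J_0=\begin{cases}
V(F,U\circ F), & \hbox{if $S_1\neq\emptyset$;}\\
(0,U], & \hbox{if $S_1=\emptyset$.}
\end{cases}
$$
In the first case $J_0$ consists of the members of $(0,F]$ which vanish
somewhere on $S_1$, and $(F,U\circ F)$ is tame by induction, because
$|S_1|<|S|$. In the second case $U\in J$, and $\Delta(J_0)$ is a cone. So
in both cases $J_0\subseteq J$, the complex $\Delta(J_0)$ is collapsible,
and $J_0$ is good if $\L^*=\L'$.

We now apply Lemma~\ref{peel} with $U$ in place of $W$. Let $R$ be the
set of members of $(0,F]$ which vanish somewhere on $A$ and nowhere on
$S_1$. The covector $U$ agrees with $F$ on $G$, agrees with $-F$ on $S_1$
and vanishes elsewhere. Therefore a nonzero $Z$ lies in $R$ if and only
if $Z\circ U$ does. If $S_1\neq\emptyset$, then $J\setminus J_0=R$ and
$U\notin R$. If $S_1=\emptyset$, then
$J\setminus J_0=\{Z\in R:Z\circ U\neq U\}$. In either case the first
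hypothesis of Lemma~\ref{peel} holds.

For $Z\in J\setminus J_0$, the covector $Z\circ U$ differs from $U$,
agrees with $U$ on $G$, and has smaller support than $F$. So
$(Z\circ U,U)$ is tame by induction. Lemma~\ref{peel} now shows that
$\Delta(J)$ is collapsible, and that $J$ is good if $\L^*=\L'$.
\end{proof}

\begin{corollary}\label{star}
Let $J$ be an order ideal of $\L\setminus\{0\}$. Let $W\in J$ and
$e\in\supp(W)$, and suppose that $Z\circ W\in J$ and $Z_e\neq-W_e$ for
all $Z\in J$. Then $\Delta(J)$ is collapsible. If $W\in\L'$, then $J$ is
good.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{peel} with $J_0=(0,W]=\{Z\neq0:Z\circ W=W\}$. The pairs
which occur are tame by Lemma~\ref{visible}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on $\dim\Delta(J)$, for all strong maps and all three
cases at once. We may assume that $J'\neq\emptyset$.

(a) By Proposition~\ref{facts}(3) we may take $X=0$. At a vertex
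$Z\in J'$, the pair of links is the join of the pairs for $(0,Z)$ and
$(Z,Y)$. By induction it is unknotted. So the sphere pair
$(\Delta(J),\Delta(J'))$ is locally flat.

Choose a maximal element $T$ of $J'$ and put $I=J\setminus\{T\}$. Each of
$\Delta(I)$ and $\Delta(I')$ is a $PL$ sphere with an open vertex star
removed, hence a $PL$ ball bounded by the link of $T$. They form a ball
pair, because $\Delta(J')$ is a full subcomplex of $\Delta(J)$. At a
vertex of $I'$, the pair of links is either unchanged or has lost the
open star of $T$. So this ball pair is locally flat, by
Proposition~\ref{PL}(1).

We claim that $\Delta(I)\col\Delta(I')$. For every $F>T$ in $\L$, the
pair $(F,(-T)\circ F)$ is tame by Lemma~\ref{visible}, and
$$
V_F:=V(F,(-T)\circ F)=\{Z\in(0,F]\ :\ Z\not\geq T\}.
$$
Delete from $\Delta(I)$ the vertices $F\in(T,Y)$, in order of increasing
rank. When its turn comes, $F$ has the link $\Delta(V_F)*\Delta(F,Y)$,
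which is collapsible. Hence $\Delta(I)\col\Delta(V_Y)$. By the
maximality of $T$, none of the deleted vertices lies in $\L'$, so
$V_Y'=I'$. Both $Y$ and $(-T)\circ Y$ belong to $\L'$, so $V_Y$ is good.
The claim follows.

By Proposition~\ref{PL}(2) the ball pair is unknotted. Restoring the
star of $T$ exhibits $(\Delta(J),\Delta(J'))$ as the suspension of an
unknotted sphere pair.

(b) By Proposition~\ref{facts}(2) we have a ball pair. At a vertex
$Z\in J'$, the pair of links is the join of the pairs for $(0,Z)$ and for
$J_{>Z}$. The first is of type (a). After restriction to $z(Z)$, the
second is of type (c) if $Z_e=+$, and of type (b) if $Z_e=0$. Both have
smaller dimension, so the ball pair is locally flat. Choose $W\in\L'$
with $W_e=+$. By Corollary~\ref{star} the ideal $J$ is good, and
Proposition~\ref{PL}(2) applies.

(c) Choose $e$ which is not a loop of $\L'$. By (b), the pair is the
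union of two opposite unknotted ball pairs along their common boundary.
So it is the suspension of an unknotted sphere pair.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The bounded complex of a strong map}

To describe the links in $\B(\L,\L')$ we need a wider class of
complexes. Call $\C\subseteq\L$ {\em convex} if it satisfies (L0), (L2)
and (L3), and define $\B(\L,\C)$ by the formula used for $\L'$.
Restrictions of convex sets are convex. The next lemma extends the
collapsibility theorem of~\cite{D1}. Here a complex is {\em $PL$
collapsible} if its underlying polyhedron collapses to a point in the
sense of~\cite{RS}. This property is invariant under $PL$ homeomorphisms.

\begin{lemma}\label{dichotomy}
If $\C\subseteq\L$ is convex, then $\B(\L,\C)$ is either $PL$ collapsible
or homotopy equivalent to a sphere of dimension at least $-1$.
\end{lemma}

\begin{proof}
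We use induction on $|E|$. For $E=\emptyset$ the complex is empty. Fix
$e\in E$, and put $\B=\B(\L,\C)$ and
$\B_1=\B(\L\backslash e,\C\backslash e)$. Let $X^+,X^0,X^-$ be the sign
vectors obtained from $X$ by setting its entry at $e$ equal to $+,0,-$.
If two of them belong to $\L$, so does the third, by (L3) or by
$X^{\mp}=X^0\circ(-X^{\pm})$. Let $u$ be the sign vector with support
$\{e\}$ and $u_e=+$.

{\em Case 1}: $u,-u\in\C$. Every member of $\B$ vanishes at $e$, and by
(L3) both $\L$ and $\C$ are closed under $X\mapsto X^0$. Hence
$\B\cong\B_1$.

{\em Case 2}: exactly one of $\pm u$ lies in $\C$, say $u$. No member of
$\B$ is positive at $e$, and $-u\in\B$. If $Y\in\C$ and $Y_e=-$, then
$Y^0$ is a nonzero member of $\C$. So for $X^0\neq0$ we have $X^0\in\B$ if
and only if $X^-\in\B$. Removing the pairs $\{X^0,X^-\}$ from the top
down collapses $\B$ onto the vertex $-u$.

{\em Case 3}: $u,-u\notin\C$. Then
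$$
\B_0=\{X\in\L\setminus\{0\}\ :\ X\backslash e\in\B_1\cup\{0\}\}
$$
is a subcomplex of $\B$. Let $X\in\B\setminus\B_0$. There is $Y\in\C$
with $0<Y\backslash e\leq X\backslash e$, and every such $Y$ has
$Y_e\notin\{0,X_e\}$. By (L3) all such $Y$ have the same sign at $e$,
say $+$. Then $X^+=Y\circ X$ is a covector different from $X$, so
$X^+,X^0,X^-\in\L$. Exactly the last two lie in $\B$. Thus
$\B\setminus\B_0$ is partitioned into pairs, each consisting of a cell
and a facet of it with the same restriction to $E\setminus\{e\}$.
Removing these pairs, larger restrictions first, is a sequence of
elementary cellular collapses from $\B$ to $\B_0$. They are $PL$
collapses, since all cells are $PL$ balls.

If $u\in\L$, then $\L=(\L\backslash e)\times\{+,-,0\}$, and $\B_0$ is the
suspension of $\B_1$. If $u\notin\L$, the cells of $\L$ lying over a
closed cell of $\L\backslash e$ form either one closed cell, or two
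closed cells $X^+,X^-$ meeting in their common facet $X^0$. This is a
$PL$ ball, and its boundary consists of the cells lying over the
boundary. Coning cell by cell gives a $PL$ homeomorphism
$\B_0\cong\B_1$. In both situations the assertion passes from $\B_1$ to
$\B$.
\end{proof}

\begin{lemma}\label{manifold}
If $\L\supsetneq\L'$ is generic, then $\B=\B(\L,\L')$ is a $PL$ manifold
of the same dimension as $\Sigma(\L)$.
\end{lemma}

\begin{proof}
Genericity says that $\B=\L\setminus\L'$. The link of a vertex $X$ in
$\Delta(\B)$ is $\Delta(0,X)*\Delta(\B_{>X})$. So it suffices to show that
$\Delta(\B_{>X})$ is a $PL$ sphere or ball of the same dimension as the
sphere $\Delta(\L_{>X})$. We use downward induction on $X$. The link of
$Y$ in $\Delta(\B_{>X})$ is $\Delta(X,Y)*\Delta(\B_{>Y})$. So by induction
$\Delta(\B_{>X})$ is a $PL$ manifold of the right dimension, provided
that it is nonempty.

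Let $U=\L_{>X}\cap\L'$. If $U=\emptyset$, then $\B_{>X}=\L_{>X}$ and we are
done. Otherwise choose $W\in U$ and $e\in\supp(X)$, and put
$$
J=\{Z\in\L'\setminus\{0\}\ :\ S(X,Z)=\emptyset\}.
$$
Corollary~\ref{star}, applied inside $\L'$, shows that $\Delta(J)$ is
collapsible. By genericity, $Z\mapsto Z\circ X$ maps $J$ into its subset
$U$. This map preserves order, fixes $U$, and satisfies
$Z\leq Z\circ X$. Hence $\Delta(U)$ is contractible. Now $\Delta(U)$ and
$\Delta(\B_{>X})$ are complementary full subcomplexes of the sphere
$\Delta(\L_{>X})$. By Alexander duality, $\Delta(\B_{>X})$ is nonempty and
acyclic.

The set $\C=(J\cup\{0\})|z(X)$ is convex in $\L|z(X)$. No member of $J$
restricts to zero, because $X\in\B$. A covector $Y>X$ lies outside $\B$
exactly when $Z|z(X)\leq Y|z(X)$ for some $Z\in J$. Therefore
$\B_{>X}\cong\B(\L|z(X),\C)$. Being acyclic, this complex is $PL$
collapsible by Lemma~\ref{dichotomy}. A $PL$ collapsible $PL$ manifold is
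a $PL$ ball~\cite[Corollary 3.28]{RS}.
\end{proof}

We shall use the following facts from~\cite[Chapter 3]{RS}. Regular
neighborhoods of a compact polyhedron in a closed $PL$ manifold are
unique up to ambient isotopy. They are exactly the compact $PL$ manifold
neighborhoods which collapse onto the polyhedron.

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $\B=\B(\L,\L')$ and $U=\L\setminus(\B\cup\{0\})$. The complexes
$\Delta(\B)$ and $\Delta(U)$ are complementary full subcomplexes of
$\Sigma(\L)$. So their derived neighborhoods $N$ and $N_U$ are regular
neighborhoods, and $N$ is the closure of the complement of $N_U$.

Delete from $\Delta(U)$ the vertices outside $\L'$, in order of
increasing rank. When $X$ is deleted, the vertices remaining below it are
the nonzero members of $\L'$ below it. Their composition is the largest
of them, so the link of $X$ is a cone. Thus $\Delta(U)\col\Sigma(\L')$,
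and $N_U$ is a regular neighborhood of $\Sigma(\L')$. By
Theorem~\ref{main}, $N$ is $PL$ homeomorphic to the closed complement of a
regular neighborhood of $O_s$ in $O_s*O_{r-s}$. This is
$S^{r-s-1}\times B^s$.

Suppose that the strong map is generic. Then $\Delta(\B)$ is a
submanifold of codimension zero, by Lemma~\ref{manifold}. Remove from it
an open collar of its boundary. Both $\Delta(\B)$ and $N$ are regular
neighborhoods of what remains, so they are $PL$ homeomorphic.
\end{proof}

We finish by making the affine case explicit. Let $g$ be neither a loop
nor a coloop of an oriented matroid $\L$. The affine bounded complex
$\L^{++}$ consists of the nonzero covectors all of whose nonzero faces
are positive at $g$. Consider the strong map
$\L\backslash g\supseteq\L/g$, where
$\L/g=\{X\backslash g:X\in\L,\ X_g=0\}$. Its ranks differ by one.

A covector of $\L\backslash g$ outside $\L/g$ has a unique lift to $\L$,
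by (L3). Two comparable members of $\B(\L\backslash g,\L/g)$ have lifts
with the same sign at $g$, again by (L3). It follows that
$X\mapsto X\backslash g$ identifies the disjoint union of $\L^{++}$ and
$-\L^{++}$ with $\B(\L\backslash g,\L/g)$. If $\L/g$ is uniform, the strong
map is generic by~\cite[Lemma 4.1]{D2}, and Theorem~\ref{bounded} says
that $\L^{++}$ is a $PL$ ball. This is the statement of Conjecture 5.1
of~\cite{D2}, and it includes the main theorem there. (If $g$ is a
coloop, $\L^{++}$ is a point.)

\section{Final remarks}

In the representation given by Theorem~\ref{main} there are great
spheres of every dimension between those of $\L'$ and $\L$. The examples
of~\cite{RG} show that the sign vectors met by such a sphere need not
form an oriented matroid, however it is chosen. So the obstruction to
factoring a strong map cannot be seen in the topology of the pair of
spheres, or of the pair of projective spaces.

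The bounded complex of an affine oriented matroid is always
pure~\cite{D1}. For generic strong maps purity follows from
Lemma~\ref{manifold}.

\begin{question}
Is $\B(\L,\L')$ pure for every strong map?
\end{question}

Theorem~\ref{main} straightens one chain of oriented matroids at a time.
The corresponding problem for families is much harder. Let
$\mathrm{MacP}(r,\infty)$ be the poset of rank $r$ oriented matroids on
the natural numbers with finitely many nonloops, ordered by weak maps.
Anderson and Davis~\cite{AD} construct a map from the infinite real
Grassmannian to its order complex, and Dobbins~\cite{Do} shows that the
two spaces are homotopy equivalent for $r=3$. I have not been able to
decide the general case.

\begin{question}\label{macp}
Is $\mathrm{MacP}(r,\infty)$ homotopy equivalent to $BO(r)$ for
$r\geq4$?
\end{question}

\end{document}
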